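\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{Multiple list coloring of planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for all large $m$, every planar graph is $(\lceil 4.92m\rceil,m)$-choosable and every $K_t$-minor-free graph is $((3t-3)m,m)$-choosable. The lower bound on $m$ does not depend on the graph. Both results come from one theorem. It reduces multiple list coloring in any proper minor-closed class to a fractional problem with a single precolored clique.
\end{abstract}
\maketitle

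\section{Introduction}

Suppose each vertex $v$ of a graph has a list $L(v)$ of colors. An \emph{$L$-coloring} $\varphi$ picks a set $\varphi(v)\subseteq L(v)$ for each $v$, so that adjacent vertices get disjoint sets. It is \emph{$m$-fold} if all these sets have size $m$. A graph is \emph{$(a,m)$-choosable} if it has an $m$-fold $L$-coloring whenever all lists have size $a$. For a class $\G$, let $\ch_m(\G)$ be the least $a$ such that every graph in $\G$ is $(a,m)$-choosable.

Cranston and Rabern~\cite{CR} proved, without the 4~Color Theorem, that a planar graph has a 2-fold coloring if all vertices have the same list of 9 colors. For arbitrary lists, even the 4~Color Theorem has given no such improvement on the ratio 5. For the class $\mathcal P$ of planar graphs, the published bounds are
\[
\tfrac{22}{5}m\le \ch_m(\mathcal P)\le 5m .
\]
The upper bound is the $m$-fold form of Thomassen's theorem~\cite{Thomassen,Voigt}. The lower bound is due to Chappell~\cite{Chappell}, who improved on Zhu~\cite{Zhu} and on Xu and Zhu~\cite{XZ}. Zhu conjectured that $\ch_m(\mathcal P)\le 5m-1$ for some $m$, and more strongly that $\ch_2(\mathcal P)=9$. Hu and Xu~\cite{HX} describe the weaker conjecture as open, and point out that the vertex identifications in~\cite{CR} do not carry over to lists.

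The difficulty is uniformity. Alon, Tuza, and Voigt~\cite{ATV} showed that each graph $G$ is $(\chi_f(G)m,m)$-choosable for some $m$, where $\chi_f$ is the fractional chromatic number. But their $m$ depends on $G$, and the lower bound above shows that it must. We find one $m$ that serves a whole class.

\begin{maintheorem}
\mbox{}
\begin{enumerate}
\item[(a)] There is an $m_0$ such that every planar graph is $(\lceil 4.92m\rceil,m)$-choosable for all $m\ge m_0$.
\item[(b)] For each $t\ge4$ there is an $m_t$ such that every $K_t$-minor-free graph is $((3t-3)m,m)$-choosable for all $m\ge m_t$.
\end{enumerate}
\end{maintheorem}

Part (a) implies Zhu's weaker conjecture. It also shows that the \emph{strong fractional choice number} of planar graphs is less than 5; that is, for some $\varepsilon>0$, every planar graph is $(a,m)$-choosable whenever $a/m>5-\varepsilon$. Indeed, if $m<m_0$ and $a/m>5-1/m_0$, then $a\ge5m$.

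Part (b) is a list version of the theorem of Reed and Seymour~\cite{RS} that $K_t$-minor-free graphs have $\chi_f\le 2(t-1)$. The coefficient 3 of $t$ cannot be lowered below 2, by a construction of Gu, Jiang, Wood, and Zhu~\cite{GJWZ}.

Both parts follow from a general reduction. Let $\G$ be a proper minor-closed class, and fix an integer $s\ge0$ such that $K_{s+1,n}\notin\G$ for some $n$. We take $s=2$ for planar graphs. We take $s=t-2$ for $K_t$-minor-free graphs, since $K_{t-1,t-1}$ has a $K_t$ minor. The \emph{value} at $v$ of a random $L$-coloring $\varphi$ is $\E|\varphi(v)|$. Call $\G$ \emph{$r$-extendable} if the following holds.

\begin{quote}
Let $G\in\G$, let $X$ be a clique of $G$ with $|X|\le s$, and let $m$ be a positive rational. If $|L(v)|\ge (r-|N(v)\cap X|)m$ for each $v\notin X$, then $G-X$ has a random $L$-coloring with value at least $m$ at every vertex.
\end{quote}

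Think of $X$ as precolored, with its colors already removed from the lists. The definition asks only for an average, so no rounding is involved.

\begin{thm}\label{reduction}
If $\G$ is $r_0$-extendable and $r>r_0>0$, then $\ch_m(\G)\le\lceil rm\rceil$ for all large $m$. For planar graphs and for $K_t$-minor-free graphs nothing is lost: $\ch_m(\G)/m$ converges to $\inf\{r:\G\text{ is $r$-extendable}\}$.
\end{thm}

We do not reach the ratio $\frac92$, and our $m_0$ is enormous, so Zhu's conjecture that $\ch_2(\mathcal P)=9$ remains open. Part (a) uses the 4~Color Theorem. Nor do we settle the conjecture in~\cite{CR} that graphs with no $K_5$-subdivision are 2-fold 9-colorable. Its list version is false, since $K_5$-minor-free graphs require ratio 5~\cite{Chappell}.

In Section~\ref{planar} we show that planar graphs are $\frac{59}{12}$-extendable, by averaging two random colorings. One comes from Thomassen's theorem and the other from the 4~Color Theorem, and each has colors to spare where the other is short. In Section~\ref{rounding} we prove Theorem~\ref{reduction}. There we color the graph in overlapping patches of bounded size, each seeing at most $s$ precolored vertices, and we blend each new patch gradually into the coloring built so far.

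Before the proofs, we need a few definitions. We write $B^X_i(v)$ for the set of vertices at distance at most $i$ from $v$ in $G-X$. Given a linear order on $V(G)$, a vertex $u$ is \emph{weakly $i$-reachable} from $v$ if $u$ is the least vertex on some $v,u$-path of length at most $i$.

\section{Two precolored vertices in a planar graph}\label{planar}

We use the following form of Thomassen's theorem~\cite{Thomassen,Voigt}. Its proof is the usual induction, with $2u$ colors reserved for the deleted vertex in place of 2.

\begin{fact}\label{thomassen}
Let $u$ be a positive integer, and let $xy$ be an edge on a face $f$ of a plane graph. Suppose that $L(x)$ and $L(y)$ are disjoint sets of size $u$, that the other vertices on $f$ have lists of size at least $3u$, and that all remaining vertices have lists of size at least $5u$. Then the graph has a $u$-fold $L$-coloring.
\end{fact}

Throughout this section, $G$ is a planar graph, $xy$ is an edge, and $H=G-\{x,y\}$. For $v\in V(H)$, let $j(v)=|N(v)\cap\{x,y\}|$, and let $Z=\{v: j(v)=2\}$. The vertices of $Z$ have the shortest lists, so we first find extra colors for them.

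\begin{lem}\label{boost}
Let $u$ be a positive rational. If $|L(v)|\ge(5-j(v))u$ for all $v\in V(H)$, then $H$ has a random $L$-coloring with value at least $u$ everywhere and at least $\frac54u$ on $Z$.
\end{lem}

\begin{proof}
We may assume that $u$ is an integer. Otherwise, replace each color by $K$ copies, where $Ku$ is an integer. Apply the integer case, choose $i\in\{1,\dots,K\}$ uniformly, and give each vertex the colors whose $i$th copy it received. This divides every value by $K$.

Color $x$ and $y$ with disjoint sets of $u$ new colors, and add the colors of each to the lists of its neighbors in $H$. Now every vertex of $H$ has a list of size at least $5u$. Any extension of the coloring of $x$ and $y$ uses only original colors on $H$.

Embed $G$ in the sphere. Number $Z$ as $z_1,\dots,z_k$ so that the edges $xy,xz_1,\dots,xz_k$ appear in this order around $x$. The edge $xy$ and the paths $xz_iy$ cut the sphere into closed discs. Note that $z_i$ and $z_{i+2}$ are non-adjacent, since the cycle $xz_{i+1}y$ separates them.

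Let $D$ be a disc bounded by a triangle $xzy$ or a 4-cycle $xzyz'$, where $z,z'\in Z$. We make two observations about the part of $G$ drawn in $D$.
\begin{enumerate}
\item[(i)] If $x$, $y$, and $z$ are colored, and $z$ has at most $2u$ colors, then the coloring extends so that each other vertex in $D$ gets $u$ colors.
\item[(ii)] If $D$ is bounded by a 4-cycle whose vertices are properly colored with $u$ colors each, and $zz'\notin E(G)$, then the coloring extends to a $u$-fold coloring of $D$.
\end{enumerate}
For (i), draw the edge $xy$ outside $D$ if it is not already present. Delete $z$, and remove its colors from the lists of its uncolored neighbors. These neighbors keep at least $3u$ colors, and they lie on a common face with the edge $xy$. So Fact~\ref{thomassen} applies. For (ii), delete $y$ and $z'$ and remove their colors in the same way. Every vertex that loses colors keeps at least $3u$, and it lies on the outer face together with the edge $xz$. Again Fact~\ref{thomassen} applies.

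Now choose a residue modulo 4 uniformly at random. Call $z_i$ \emph{doubled} if $i$ has this residue. If no vertex is doubled, color $G$ by Fact~\ref{thomassen}. Otherwise, give each doubled vertex any $2u$ colors from its original list, and color the two discs containing it by (i). Discs belonging to different doubled vertices share no vertices but $x$ and $y$, so these colorings are compatible.

What remains consists of discs of two kinds. Between doubled vertices $z_i$ and $z_{i+4}$ is a disc bounded by $xz_{i+1}yz_{i+3}$, which we color by (ii). At either end there may be a disc bounded by a triangle $xzy$ with $z$ already colored, which we color by (i). Every vertex gets at least $u$ colors, and each vertex of $Z$ gets $2u$ colors with probability $\frac14$.
\end{proof}

\begin{lem}\label{four}
Let $\frac14\le a\le\frac13$. For every list assignment $L$, the graph $H$ has a random $L$-coloring with value at least $a|L(v)|$ when $j(v)\ge1$, and at least $(1-3a)|L(v)|$ when $j(v)=0$.
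\end{lem}

\begin{proof}
Contract $xy$, and 4-color the resulting planar graph~\cite{AH,RSST}. Choose the class of the contracted vertex with probability $1-3a$, and each other class with probability $a$. Give each vertex of $H$ in the chosen class its entire list, and give the other vertices nothing. No vertex with $j(v)\ge1$ is in the class of the contracted vertex, and $1-3a\le a$.
\end{proof}

\begin{lem}\label{extend}
Planar graphs are $\frac{59}{12}$-extendable.
\end{lem}

\begin{proof}
If $|X|<2$, we can enlarge $X$ to an edge by adding new vertices with no neighbors outside it. So let $X=\{x,y\}$, and suppose $|L(v)|\ge(\frac{59}{12}-j(v))m$ for all $v\in V(H)$.

For $j\in\{0,1,2\}$ we have $\frac{59}{12}-j\ge\frac{35}{36}(5-j)$. Thus Lemma~\ref{boost} applies with $u=\frac{35}{36}m$. It gives value at least $\frac{175}{144}m$ on $Z$ and at least $\frac{35}{36}m$ elsewhere. Lemma~\ref{four}, with $a=\frac{59}{224}$, gives value at least $\frac{35}{12}\cdot\frac{59}{224}m=\frac{2065}{2688}m$ on $Z$. Elsewhere it gives at least
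\[
\tfrac{47}{12}\cdot\tfrac{59}{224}\,m=\tfrac{59}{12}\cdot\tfrac{47}{224}\,m=\tfrac{2773}{2688}\,m .
\]
Use the first coloring with probability $\frac{13}{25}$ and the second otherwise. We are done, since
\[
\tfrac{13}{25}\cdot\tfrac{175}{144}+\tfrac{12}{25}\cdot\tfrac{2065}{2688}>1.0006
\quad\text{and}\quad
\tfrac{13}{25}\cdot\tfrac{35}{36}+\tfrac{12}{25}\cdot\tfrac{2773}{2688}>1.0007 .\qedhere
\]
\end{proof}

\section{From random colorings to $m$-fold colorings}\label{rounding}

Fix a proper minor-closed class $\G$, and integers $s$ and $n$ with $K_{s+1,n}\notin\G$. Choose $t\ge4$ with $K_t\notin\G$. We need a bound of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz~\cite{HOQRS}. What matters is that it is polynomial in $i$.

\begin{fact}\label{wcol}
For each $i\ge1$, the vertices of a $K_t$-minor-free graph can be ordered so that at most $\binom{i+t-2}{t-2}(t-3)(2i+1)$ vertices are weakly $i$-reachable from any one vertex.
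\end{fact}

Let $k\ge2$ be an integer, to be chosen later, and let $G\in\G$. Order $V(G)$ by Fact~\ref{wcol} with $i=7k$, and let $p=p(k)$ be the resulting bound. Write $W[v]$ for the set of vertices weakly $7k$-reachable from $v$. So $|W[v]|\le p$, and $v$ is the greatest element of $W[v]$. Note that the least vertex on any walk of length at most $7k$ from $v$ lies in $W[v]$.

We now define the patches. Let $v$ be a vertex, let $X\subseteq V(G)\setminus\{v\}$ with $|X|\le s$, and let $B=B^X_{3k}(v)$. Call $X$ a \emph{frame} for $v$ if both of the following hold.
\begin{enumerate}
\item[(F1)] Each vertex of $X$ has a neighbor in $B$ and is less than every vertex of $B$.
\item[(F2)] The graph formed from $G[B\cup X]$ by making $X$ a clique is in $\G$.
\end{enumerate}
The empty set is always a frame. For each $v$, fix a frame $X(v)$ that makes the least vertex of $B_k^{X(v)}(v)$ as large as possible, and call this least vertex $q(v)$. The \emph{type} of $v$ is the pair $(q(v),X(v))$.

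For each type $\tau=(q,X)$ that occurs, let $A_\tau$ be the set of vertices of type $\tau$. The \emph{patch} of $\tau$ is
\[
U_\tau=\bigcup_{v\in A_\tau}B^X_k(v).
\]
Each ball in this union is connected and has $q$ as its least vertex. This gives the following.
\begin{enumerate}
\item[($*$)] Each $w\in U_\tau$ is joined to $q$ by a path in $U_\tau$ of length at most $2k$, on which $q$ is the least vertex.
\end{enumerate}
In particular, $U_\tau\subseteq B^X_{3k}(v)$ for each $v\in A_\tau$. So by (F2), the graph formed from $G[U_\tau\cup X]$ by making $X$ a clique is in $\G$.

\begin{lem}\label{overlap}
Each vertex lies in at most $P=(p+1)^{s+1}$ patches.
\end{lem}

\begin{proof}
Suppose $w\in U_\tau$, where $\tau=(q,X)$. By ($*$), we have $q\in W[w]$. Fix $v\in A_\tau$. By (F1), each $x\in X$ is the least vertex on a walk of length at most $4k+1$ from $q$ through $v$ to $x$. So $X\subseteq W[q]$. Thus there are at most $p$ choices for $q$, and then at most $(p+1)^s$ choices for $X$.
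\end{proof}

A patch can be arbitrarily large. The next lemma shows that all but boundedly many of its vertices have a later type, and so can be colored later.

\begin{lem}\label{small}
There is a constant $C$, depending only on $\G$, $s$, and $k$, such that for every type $\tau=(q,X)$, at most $C$ vertices $w\in U_\tau$ have $q(w)\le q$.
\end{lem}

\begin{proof}
Let $N=n+(s+1)(p+1)$. The sets $W[w]$ are distinct and have size at most $p$. If the lemma fails for a large enough $C$, then the Sunflower Lemma~\cite{ER} gives $2^pN+1$ vertices $w_i\in U_\tau$ with $q(w_i)\le q$, and a set $Q$, such that $W[w_i]\cap W[w_l]=Q$ whenever $i\ne l$. If $w_i\in Q$, then $w_i$ is the least of these vertices. So after discarding one, we may assume that none is in $Q$.

Let $B_i=B^Q_{3k}(w_i)$. These balls are pairwise disjoint. Otherwise, $G-Q$ has a $w_i,w_l$-path of length at most $6k$, and its least vertex lies in $W[w_i]\cap W[w_l]=Q$, which is absurd. By the Pigeonhole Principle, we can keep $N$ of the balls that all have the same set $Y$ of neighbors in $Q$. For these balls, $B_i=B^Y_{3k}(w_i)$.

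Contracting the balls gives a $K_{|Y|,N}$ minor, so $|Y|\le s$. Now fix $i$, and contract $|Y|$ of the other balls into distinct vertices of $Y$. This makes $Y$ a clique, so $Y$ satisfies (F2) for $w_i$.

Let $y\in Y$, and suppose $B_i$ has a vertex less than $y$. We can walk from $y$ to that vertex in at most $6k+1$ steps, staying in $B_i$ after the first step. The least vertex on this walk lies in $B_i\cap W[y]$.

Similarly, suppose $B_i$ has a vertex $b\le q$. If $b=q$, then $B_i$ meets $W[q]$. If $b<q$, walk from $q$ to $w_i$ as in ($*$), and then inside $B_i$ to $b$. This walk has length at most $5k$. Its least vertex is less than $q$, so it lies in $B_i$. Again $B_i$ meets $W[q]$.

At most $(s+1)p<N$ of the disjoint balls meet $W[q]\cup\bigcup_{y\in Y}W[y]$. So for some $i$, every vertex of $B_i$ is greater than $q$ and greater than every vertex of $Y$. Then $Y$ is a frame for $w_i$, and the least vertex of $B_k^Y(w_i)$ is greater than $q$. This contradicts $q(w_i)\le q$.
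\end{proof}

We will recolor the patches one at a time. Each recoloring can cost a vertex some colors, and a vertex may lie in $P$ patches. The idea is to make the cost exponentially small in $k$, while $P$ is only polynomial in $k$.

\begin{proof}[Proof of Theorem~\ref{reduction}]
Extendability is preserved when the ratio increases. So by increasing $r_0$ and decreasing $r$ slightly, we may assume that both are rational. Fix $\eta>0$ such that $\rho=(1+\eta)r_0/r$ is less than 1. Choose $k\ge2$ so that
\[
P\rho^{k-1}(1+\eta)\le\eta/2 .
\]
Let $C$ be as in Lemma~\ref{small}, and let $\gamma=\eta/(4P)$. Let $m$ be large enough that $\eta m\ge4$ and $C\lceil rm\rceil<4\gamma^2m^2$. None of these choices depends on the graph. Finally, let
\[
M=\lfloor(1+\eta)m\rfloor\quad\text{and}\quad F=(r/r_0)m .
\]
Note that $M\le\rho F$.

Let $G\in\G$ have lists of size $\lceil rm\rceil$. We process the types $(q,X)$ in increasing order of $q$, breaking ties arbitrarily. A vertex is \emph{present} once its type has been reached. We maintain an $L$-coloring $\varphi$ of the subgraph induced by the present vertices, with at most $M$ colors on each.

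Consider the step for $\tau=(q,X)$. Each $x\in X$ was present before this step, since $q(x)\le x<q$. Let $U$ be the set of present vertices in $U_\tau$, including $A_\tau$. By Lemma~\ref{small}, $|U|\le C$. For $w\in U$, form $L'(w)$ from $L(w)$ by removing the colors on $N(w)\cap X$. If $j=|N(w)\cap X|$, then
\[
|L'(w)|\ge rm-jM\ge(r_0-j)F .
\]
The graph $G[U\cup X]$, with $X$ made a clique, is in $\G$. So by extendability, $G[U]$ has a random $L'$-coloring $\psi$ with value at least $F$ everywhere.

Let $d(w)$ be the distance in $G-X$ from $w$ to $A_\tau$. Thus $U_\tau$ consists of the vertices $w\notin X$ with $d(w)\le k$. For each color $c$, choose a copy $\psi_c$ of $\psi$ and a radius $\ell_c\in\{0,\dots,k-1\}$ with
\[
\Pr(\ell_c\ge i)=\rho^i\qquad(0\le i\le k-1).
\]
Make all these choices independently. Define $\varphi'$ to agree with $\varphi$ outside $U$. For $w\in U$, put $c$ in $\varphi'(w)$ if either
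\[
d(w)\le\ell_c\ \text{ and }\ c\in\psi_c(w),
\qquad\text{or}\qquad
d(w)\ge\ell_c+2\ \text{ and }\ c\in\varphi(w).
\]

We claim that $\varphi'$ is an $L$-coloring of the present vertices. Suppose $w$ gets $c$ by the first rule. No neighbor of $w$ in $X$ has $c$, by the definition of $L'$. Any other present neighbor $w'$ has $d(w')\le\ell_c+1\le k$. So $w'\in U$, and $w'$ can get $c$ only by the first rule. It does not, because $\psi_c$ is a coloring. The only other case is an edge whose ends both keep $c$ from $\varphi$, and there is no such edge. This proves the claim.

Now we bound $\E|\varphi'(w)|$ for $w\in U$, according to $d=d(w)$.

$\mathbf{d=0}$: Here $w\in A_\tau$, and $\E|\varphi'(w)|\ge F\ge M$.

$\mathbf{1\le d\le k-1}$: Since $\rho F\ge M\ge|\varphi(w)|$, we have
\[
\E|\varphi'(w)|\ge\rho^dF+(1-\rho^{d-1})|\varphi(w)|\ge|\varphi(w)| .
\]

$\mathbf{d=k}$: Here $\E|\varphi'(w)|=(1-\rho^{k-1})|\varphi(w)|\ge|\varphi(w)|-\rho^{k-1}M$.

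Each $|\varphi'(w)|$ is a sum of $\lceil rm\rceil$ independent indicator variables. By Chebyshev's Inequality, it falls more than $\gamma m$ below its mean with probability at most $\lceil rm\rceil/(4\gamma^2m^2)<1/C$. Since $|U|\le C$, there is an outcome in which this happens for no $w\in U$. Fix such an outcome, trim each set of more than $M$ colors to size $M$, and call the result $\varphi$. This completes the step.

A vertex has at least $M-\gamma m$ colors after the step in which it becomes present. In a later step it changes only if it lies in that step's patch, and then its number of colors drops by at most $\rho^{k-1}M+\gamma m$. By Lemma~\ref{overlap}, it finishes with at least
\[
M-P(\rho^{k-1}M+\gamma m)\ \ge\ (1+\eta)m-1-\frac{\eta m}2-\frac{\eta m}4\ \ge\ m
\]
colors. This proves the first statement.

For the second, let $\G$ be the class of planar graphs or of $K_t$-minor-free graphs. Each is closed under pasting along cliques of size at most $s$. Suppose $\G$ is not $r$-extendable, as shown by $G$, $X$, $L$, and a rational $\mu$ in the role of $m$. Let $0<r'<r$. It suffices to show that $\ch_m(\G)>\lfloor r'm\rfloor$ for all large $m$.

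Form $L^*$ from $L$ by replacing each color with $K=\lfloor m/\mu\rfloor$ copies. Then $G-X$ has no $m$-fold $L^*$-coloring. Otherwise, keeping a random copy of each color, as in Lemma~\ref{boost}, would give value $m/K\ge\mu$. When $m$ is large, every $v\notin X$ has $|L^*(v)|\ge (r'-|N(v)\cap X|)m$.

Give the vertices of $X$ a common list of $\lfloor r'm\rfloor$ new colors. For each $m$-fold coloring $\theta$ of $X$ from this list, paste a copy of $G$ along $X$. In that copy, give each $v\notin X$ the list
\[
L^*(v)\cup\bigcup_{x\in N(v)\cap X}\theta(x).
\]
The resulting graph is in $\G$, and all its lists have size at least $\lfloor r'm\rfloor$. No $m$-fold coloring $\theta$ of $X$ extends to its own copy. Hence $\ch_m(\G)>\lfloor r'm\rfloor$.
\end{proof}

Now we put the pieces together.

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Lemma~\ref{extend} and Theorem~\ref{reduction}, since $\frac{59}{12}<4.92$.

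For (b), we show that $K_t$-minor-free graphs are $(3t-4)$-extendable. Since $|X|\le t-2$, every list in the definition has size at least $2(t-1)m$. By Reed and Seymour~\cite{RS}, the graph $G-X$ has a random independent set that contains each vertex with probability at least $\frac1{2(t-1)}$. Giving each vertex of this set its entire list yields value at least $m$. Now apply Theorem~\ref{reduction} with $r=3t-3$.
\end{proof}

It is natural to ask whether $4.92$ can be lowered to $\frac92$. By Theorem~\ref{reduction}, this is, up to an arbitrarily small error, the question of whether planar graphs are $\frac92$-extendable. That question involves just one precolored edge and no rounding.

However, a positive answer needs more than averaging Lemmas~\ref{boost} and~\ref{four}. When $r<5$, the first guarantees less than $m$ to each vertex outside $Z$. So the second must guarantee at least $m$ to all of them, which requires $a(r-1)\ge1$ and $(1-3a)r\ge1$. Together these force $r\ge\frac12(5+\sqrt{21})>4.79$.

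\section*{Acknowledgments}

Several ingredients here are borrowed. Assigning each color independently to a random independent set is the method of Alon, Tuza, and Voigt~\cite{ATV}. Pasting one copy of a gadget for each coloring of a clique is the standard source of lower bounds, as in~\cite{Chappell,Zhu}. The sunflower step in Lemma~\ref{small} is a standard way to obtain uniform quasi-wideness; see~\cite{NOdM} for this notion. Cutting at a random radius with a geometric distribution follows Linial and Saks~\cite{LS}.

\end{document}
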